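\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\F}{\mathcal{F}}
\newcommand*{\B}{\mathcal{B}}
\newcommand*{\T}{\mathcal{T}}
\newcommand*{\CH}{\mathbb{C}}
\newcommand*{\AYD}{\mathsf{A}}
\newcommand*{\Mod}{\text{-}\mathsf{Mod}}
\newcommand*{\HOM}{\mathfrak{Hom}}
\newcommand*{\hit}{\rightharpoonup}
\newcommand*{\hitby}{\leftharpoonup}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Fil}{Fil}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Baaj-Skandalis duality and Morita invariance]{Baaj-Skandalis duality and Morita invariance in equivariant cyclic homology}
\author{Claude}
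\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D55, 16T05}

\begin{abstract}
We prove Baaj-Skandalis duality in equivariant periodic cyclic homology for arbitrary bornological quantum groups, removing the assumption of a modular pair from a theorem of Voigt. The duality is induced by an explicit isomorphism of equivariant differential forms, and it yields bivariant versions of the Green-Julg theorem and its dual.

We show moreover that the bivariant theory depends only on the Morita equivalence class of the monoidal category of modules over the quantum group. This applies to monoidally equivalent compact quantum groups and to categorically Morita equivalent finite dimensional Hopf algebras.
\end{abstract}

\maketitle

\section{Introduction}

Crossed products turn actions of a quantum group into actions of its dual, and two such steps give back the original action up to stabilisation. Baaj and Skandalis showed that this correspondence induces an isomorphism in equivariant Kasparov theory \cite{BS1}, \cite{BS2}. The counterpart in cyclic homology is due to Voigt, who constructed a natural isomorphism
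$$
J_H: HP^H_*(A,B) \rightarrow HP^{\hat H}_*(A \rtimes H, B \rtimes H)
$$
for bornological quantum groups $H$ which have a modular pair \cite[theorem 7.1]{Vdual}. Such a pair provides group-like square roots of the modular elements of $H$ and $\hat H$. It serves to convert the anti-Yetter-Drinfeld modules on both sides into Yetter-Drinfeld modules, for which $H$ and $\hat H$ play symmetric roles.

Modular pairs need not exist, even in finite dimensions. The modular element of Sweedler's four dimensional Hopf algebra generates its group of group-like elements, which has order two, so it has no group-like square root. Halbig and Kr\"ahmer gave examples without a modular pair in involution in the weaker sense of Connes and Moscovici \cite{HK}. Halbig found finite dimensional Hopf algebras with no one dimensional anti-Yetter-Drinfeld module at all \cite{Halbig}, and for these the conversion just described is unavailable.

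Our first main result, theorem \ref{bs}, says that the isomorphism $J_H$ exists for every bornological quantum group. We compare the two kinds of anti-Yetter-Drinfeld modules directly, and this requires only the modular data themselves, not their square roots. Let $A_H$ be the $H$-algebra $H \otimes A$ with the product $(x \otimes a)(y \otimes b) = \epsilon(y) x \otimes ab$. We construct an isomorphism
$$
\Omega_{\hat H}(A \rtimes H) \cong \Omega_H(A_H)
$$
of equivariant differential forms in all degrees, compatible with the Hochschild and Connes operators. Since $A_H$ can replace the double crossed product in the definition of $HP^H_*$, duality follows. As an application we obtain isomorphisms
$$
HP^H_*(A_\tau, B) \cong HP_*(A, B \rtimes H), \qquad HP^H_*(A, B_\tau) \cong HP_*(A \rtimes H, B),
$$
where $\tau$ indicates the trivial action. The first holds if $H$ contains a normalised integral, and the second holds if $H$ is unital. They extend the Green-Julg theorems of \cite{Vdual}, in which the algebra with trivial action is $\CH$ and $H$ comes from a compact or discrete quantum group. In particular, the second isomorphism is valid for all finite dimensional Hopf algebras.

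In finite dimensions, passing to the dual is one instance of a Morita equivalence of tensor categories. Our second main result, theorem \ref{morita}, shows that every Morita equivalence between the module categories of two bornological quantum groups $H$ and $K$ induces isomorphisms
$$
HP^H_*(A,B) \cong HP^K_*(PAQ, PBQ),
$$
where $A \mapsto PAQ$ transports algebras along the equivalence. These isomorphisms form an equivalence of categories. In Kasparov theory, invariance under monoidal equivalence was proved in \cite{Vbc}, and invariance under weak Morita equivalence of $C^*$-tensor categories is due to Arano, Kitamura and Kubota \cite{AKK}.

The earlier work closest to our method is that of Shapiro \cite{Shapiro}. He proves Morita invariance for the cyclic cohomology of unital algebras in abelian monoidal categories, with coefficients in a symmetric contratrace, and he also compares a module algebra with its crossed product. Three devices used below appear there: projective objects mapping onto the unit, the rotation in lemma \ref{rotation}, and the extension of traces in proposition \ref{extension}. We need them for a bivariant theory of nonunital bornological algebras, in which the traces are not symmetric and the underlying objects are only paracomplexes. The relation between traces and anti-Yetter-Drinfeld modules goes back to \cite{HKS}, and symmetric traces on bicategories are the shadows of \cite{PS}. Our duality map refines the one in \cite{Vdual}, which is related to the computations for crossed products in \cite{GJ}, \cite{AK}.

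The paper is organised as follows. Sections \ref{secqg} and \ref{secech} fix notation and state the results we use from \cite{Vbqg}, \cite{Vechq}. In section \ref{secaug} we describe $HP^H_*$ in terms of the algebras $A_H$. The duality map is constructed in section \ref{secmap}, and section \ref{secbs} contains the duality theorem and the Green-Julg theorems. In section \ref{sectraces} we express morphisms of anti-Yetter-Drinfeld modules in terms of the monoidal category of $H$-modules. This is used in section \ref{secmorita} to prove Morita invariance.

All spaces are complete convex bornological vector spaces over $\CH$, all linear maps are bounded, and $\otimes$ is the completed bornological tensor product. The cokernel of a map is the quotient by the closure of its image, and $\otimes$ preserves cokernels. Algebras are not assumed to be unital.

\section{Bornological quantum groups} \label{secqg}

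In this section we collect the facts we need from \cite{Vbqg} and \cite[sections 2--4]{Vechq}.

Let $H$ be a bornological quantum group with comultiplication $\Delta$, counit $\epsilon$, antipode $S$ and faithful left Haar functional $\phi$. The formulas
$$
\F_l(t)(r) = \phi(rt), \qquad \F_r(t)(r) = \phi(tr)
$$
define bornological isomorphisms from $H$ onto the dual quantum group $\hat H$. In Sweedler notation we have $(fg)(t) = f(t_{(1)}) g(t_{(2)})$, $f_{(1)}(r) f_{(2)}(t) = f(rt)$ and $S(f) = f \circ S$ for $f, g \in \hat H$. The dual of $\hat H$ is identified with $H$ by evaluation. We write
$$
(t \hit f)(r) = f(rt), \qquad (f \hitby t)(r) = f(tr), \qquad f \hit t = t_{(1)} f(t_{(2)}).
$$

The modular element $\delta$ is the invertible group-like multiplier of $H$ determined by $(\phi \otimes \id)\Delta(t) = \phi(t)\delta$. This relation and left invariance give
\begin{align}
h_{(1)} \phi(y h_{(2)}) &= S(y_{(1)}) \phi(y_{(2)} h), \label{inv1} \\
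\phi(y h_{(1)}) h_{(2)} &= \phi(y_{(1)} h) S^{-1}(y_{(2)}) \delta. \label{inv2}
\end{align}
The modular automorphism $\sigma = \F_l^{-1} \F_r$ is an algebra automorphism of $H$ satisfying $\phi(xy) = \phi(y \sigma(x))$. Two applications of \eqref{inv1} show that $\Delta \sigma = (S^2 \otimes \sigma)\Delta$. Hence $\sigma(t) = S^2(t_{(1)}) \chi(t_{(2)})$ for the character $\chi = \epsilon\sigma$. Setting $r^\chi = \chi(r_{(1)}) r_{(2)}$ we get $\sigma S^{-1}(r^\chi) = S(r)$. Thus $r \mapsto r^\chi$ is a bornological automorphism of $H$, and
\begin{equation} \label{kms}
\phi(S^{-1}(r^\chi) x) = \phi(x S(r)).
\end{equation}

A left $H$-module $V$ is essential if the action induces an isomorphism $H \otimes_H V \cong V$. Essential modules form a monoidal category $H\Mod$ with unit $\CH$. For a bornological vector space $Z$ we write $Z_\tau$ for the trivial module, and $H$ itself is a module by left multiplication. There are natural isomorphisms of modules
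\begin{equation} \label{untwist}
\begin{aligned}
H \otimes V_\tau &\rightarrow H \otimes V, & x \otimes v &\mapsto x_{(1)} \otimes x_{(2)} v, \\
V_\tau \otimes H &\rightarrow V \otimes H, & v \otimes x &\mapsto x_{(1)} v \otimes x_{(2)}.
\end{aligned}
\end{equation}
A module is projective if it has the lifting property for linearly split surjections. The modules $H \otimes V$ are projective, and by \eqref{untwist} so are all modules $V \otimes H \otimes W$.

An essential $H$-comodule is a space $U$ with a right $H$-linear automorphism $\eta$ of $U \otimes H$ such that
\begin{equation} \label{coaction}
(\id \otimes \gamma_r)\eta_{12}(\id \otimes \gamma_r^{-1}) = \eta_{12}\eta_{13},
\end{equation}
where $\gamma_r(x \otimes y) = x_{(1)} \otimes x_{(2)} y$. We write $\eta(u \otimes t) = u_{(0)} \otimes u_{(1)} t$. The formula $f \cdot u = u_{(0)} f(u_{(1)})$ identifies essential $H$-comodules with essential $\hat H$-modules, compatibly with tensor products.

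As in \cite{Vechq}, formulas in Sweedler notation abbreviate compositions of structure maps, Galois maps and their inverses. Every essential module $V$ is a quotient of $H \otimes V_\tau$. An identity which is natural in the modules involved therefore reduces to the case of regular modules, where it can be checked in multiplier algebras.

An $H$-algebra is an algebra in $H\Mod$. The crossed product $A \rtimes H$ of an $H$-algebra $A$ is the $\hat H$-algebra $A \otimes H$ with
$$
(a \rtimes x)(b \rtimes z) = a (x_{(1)} b) \rtimes x_{(2)} z, \qquad f \cdot (a \rtimes x) = a \rtimes (f \hit x).
$$
We abbreviate $A^s = A \rtimes H \rtimes \hat H$. If $P, Q$ are essential modules and $e: Q \otimes P \rightarrow \CH$ is $H$-linear, then $P \otimes A \otimes Q$ is an $H$-algebra with the diagonal action and the product
\begin{equation} \label{matrixalgebra}
(p \otimes a \otimes q)(p' \otimes a' \otimes q') = e(q \otimes p')\, p \otimes aa' \otimes q'.
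\end{equation}
Takesaki-Takai duality has the following form \cite[proposition 3.7]{Vechq}.

\begin{prop} \label{takai}
There is a nonzero $H$-linear map $\beta: H \otimes H \rightarrow \CH$ such that, for every $H$-algebra $A$, the $H$-algebra $A^s$ is naturally isomorphic to $H \otimes A \otimes H$ with the product \eqref{matrixalgebra} defined by $\beta$.
\end{prop}

\section{Equivariant periodic cyclic homology} \label{secech}

In this section we recall the definition of $HP^H_*$, phrased so as to show which structure the boundary operators depend on.

\begin{definition} \label{deftrace}
A trace on $H\Mod$ is a linear functor $\Phi$ to bornological vector spaces together with natural isomorphisms $c_W: \Phi(V \otimes W) \rightarrow \Phi(W \otimes V)$, called flips, such that
$$
c_{V \otimes W} = c_V c_W
$$
on $\Phi(U \otimes V \otimes W)$. We require $\Phi$ to be continuous. This means that it preserves cokernels and is equipped with coherent natural isomorphisms $\Phi(Z_\tau \otimes V) \cong Z \otimes \Phi(V)$. The flips have to commute with the extraction of $Z$ from either tensor factor. A morphism of traces is a natural transformation compatible with all this structure.
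\end{definition}

The subscript of a flip names the factor which is moved from the end to the front. We have $c_\CH = \id$, since $c_\CH$ is an invertible idempotent. The full rotation $c_V$ of $\Phi(V) = \Phi(\CH \otimes V)$ need not be the identity.

Let $A$ be an $H$-algebra. On $\Phi(A^{\otimes n})$ we have the flip $c = c_A$, and for $1 \leq i < n$ the map $m_i$ induced by multiplying the factors $i$ and $i + 1$. Put $\lambda = (-1)^{n-1} c$ and $b' = \sum_i (-1)^{i-1} m_i$. We define
$$
\Omega^0(A; \Phi) = \Phi(A), \qquad \Omega^n(A; \Phi) = \Phi(A^{\otimes n+1}) \oplus \Phi(A^{\otimes n}) \quad (n > 0),
$$
with the following operators on $\Omega^n(A; \Phi)$:
\begin{equation} \label{boundaries}
\begin{aligned}
b_\Phi(\omega, \omega') &= ((b' + m_1 \lambda)\omega + (1 - \lambda)\omega', -b'\omega'), \\
B_\Phi(\omega, \omega') &= (0, (1 + \lambda + \cdots + \lambda^n)\omega).
\end{aligned}
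\end{equation}
Thus any family of maps commuting with $c$ and all $m_i$ commutes with $b_\Phi$ and $B_\Phi$.

An $H$-anti-Yetter-Drinfeld module is an essential module over both $H$ and $\hat H$ such that
\begin{equation} \label{ayd}
t \cdot (f \cdot m) = (S^2(t_{(1)}) \hit f \hitby S^{-1}(t_{(3)})) \cdot (t_{(2)} \cdot m).
\end{equation}
In terms of the coaction this reads $(tm)_{(0)} \otimes (tm)_{(1)} = t_{(2)} m_{(0)} \otimes t_{(3)} m_{(1)} S(t_{(1)})$. We write $\Hom_{\AYD(H)}$ for the maps commuting with both actions. For $V \in H\Mod$, the space $F_H(V) = H \otimes V$ is an anti-Yetter-Drinfeld module with
$$
r \cdot (t \otimes v) = r_{(3)} t S(r_{(1)}) \otimes r_{(2)} v, \qquad f \cdot (t \otimes v) = (f \hit t) \otimes v.
$$
The maps
$$
c_W(t \otimes v \otimes w) = t_{(2)} \otimes S^{-1}(t_{(1)}) w \otimes v
$$
commute with both actions and make $F_H$ a trace. The spaces $\Omega^n_H(A) = \Omega^n(A; F_H)$ are the equivariant differential forms of \cite{Vechq}, and \eqref{boundaries} gives the operators $b_H$ and $B_H$. The full rotation is the symmetry operator $T$. It commutes with all morphisms of anti-Yetter-Drinfeld modules, and $(B_H + b_H)^2 = \id - T$.

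The Hodge tower $\theta\Omega_H(A)$ is the pro-paracomplex with boundary $B_H + b_H$ whose underlying pro-module is $(\bigoplus_{j \leq n} \Omega^j_H(A))_n$, up to canonical isomorphism. Morphisms between Hodge towers form the $\mathbb{Z}_2$-graded complex
\begin{equation} \label{homcomplex}
\HOM_H(A,B) = \prod_n \bigoplus_m \Hom_{\AYD(H)}(\Omega^m_H(A), \Omega^n_H(B)),
\end{equation}
whose differential is the graded commutator with $B_H + b_H$. We use two results from \cite{Vechq}; see \cite{Vepch} for the case of groups. Part b) is the form in which homotopy invariance is proved in \cite[section 8]{Vechq}.

\begin{theorem} \label{cited}
Let $A$ and $B$ be $H$-algebras.
\begin{itemize}
\item[a)] The equivariant $X$-complex $X_H(\T A)$ of the periodic tensor algebra is naturally homotopy equivalent to $\theta\Omega_H(A)$.
\item[b)] Equivariant homomorphisms $A \rightarrow B$ which are connected by a smooth equivariant homotopy induce homotopic chain maps $X_H(\T A) \rightarrow X_H(\T B)$.
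\end{itemize}
\end{theorem}

By a), the definition of equivariant periodic cyclic homology in \cite{Vechq}, \cite{Vdual} becomes
$$
HP^H_*(A,B) = H_*(\HOM_H(A^s, B^s)),
$$
with the product given by composition. For the trivial quantum group this is $HP_*(A,B)$. We write $HP^H$ for the category of $H$-algebras with morphism spaces $HP^H_*(A,B)$.

\section{Augmented modules} \label{secaug}

In this section we replace $A^s$ by smaller algebras.

\begin{definition}
An augmented module is an essential $H$-module $E$ with a nonzero $H$-linear map $e: E \rightarrow \CH$. A morphism $(E,e) \rightarrow (E',e')$ is an $H$-linear map $u$ with $e'u = e$. An augmented module is proper if it admits a morphism to every augmented module.
\end{definition}

A nonzero functional is a linearly split surjection, so projective augmented modules are proper. In particular $(H, \epsilon)$ is proper, and so is every augmented module with a morphism to $(H, \epsilon)$.

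For an $H$-algebra $A$ let $A_E$ be the $H$-algebra $E \otimes A$ with the product
$$
(x \otimes a)(y \otimes b) = e(y)\, x \otimes ab.
$$
A morphism $u: E \rightarrow E'$ induces the homomorphism $u \otimes \id: A_E \rightarrow A_{E'}$.

\begin{lemma} \label{comparison}
Any two morphisms $E \rightarrow E'$ of augmented modules induce homotopic chain maps $\theta\Omega_H(A_E) \rightarrow \theta\Omega_H(A_{E'})$. If $E$ and $E'$ are proper, these chain maps are homotopy equivalences.
\end{lemma}

\proof If $u_0, u_1$ are morphisms then so is $u_s = (1 - s)u_0 + s u_1$ for every $s$. Hence $u_s \otimes \id$ is a smooth equivariant homotopy, and theorem \ref{cited} gives the first claim. If both modules are proper there are morphisms in both directions, and we apply the first claim to their composites and the identities. \qed

\begin{lemma} \label{rotation}
Let $e: Q \otimes P \rightarrow \CH$ be nonzero and $H$-linear, and let $\Phi$ be a trace. The flips
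$$
c_Q: \Phi((P \otimes A \otimes Q)^{\otimes n}) \rightarrow \Phi((Q \otimes P \otimes A)^{\otimes n})
$$
define an isomorphism $\Omega(P \otimes A \otimes Q; \Phi) \cong \Omega(A_{Q \otimes P}; \Phi)$ which commutes with the boundary operators and is natural in $A$, $(P,Q,e)$ and $\Phi$.
\end{lemma}

\proof On both sides, $m_i$ applies $e$ to the factor $Q \otimes P$ between the $i$-th and the next copy of $A$, and then multiplies these copies. It does not involve the factor which is moved, so it commutes with $c_Q$ by naturality. Moreover
$$
c_Q\, c_{P \otimes A \otimes Q} = c_Q\, c_{P \otimes A}\, c_Q = c_{Q \otimes P \otimes A}\, c_Q,
$$
so $c_Q$ also commutes with $c$. \qed

\begin{prop} \label{model}
Let $A$ and $B$ be $H$-algebras.
\begin{itemize}
\item[a)] For all proper augmented modules $E$ and $E'$ there is a natural isomorphism $HP^H_*(A,B) \cong H_*(\HOM_H(A_E, B_{E'}))$, compatible with products.
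\item[b)] The homomorphism $\epsilon \otimes \id: (A^s)_H \rightarrow A^s$ induces a homotopy equivalence of Hodge towers.
\item[c)] If $e: Q \otimes P \rightarrow \CH$ is nonzero and $H$-linear, then $P \otimes A \otimes Q$ is isomorphic to $A$ in $HP^H$.
\end{itemize}
\end{prop}

\proof By proposition \ref{takai} and lemma \ref{rotation} we have $\Omega_H(A^s) \cong \Omega_H(A_{H \otimes H})$, where $H \otimes H$ is augmented by $\beta$. This module is projective, so a) follows from lemma \ref{comparison}.

Next, $(P \otimes A \otimes Q)_H$ is the algebra \eqref{matrixalgebra} associated with the modules $H \otimes P$ and $Q$ and the pairing $e(\id \otimes \epsilon \otimes \id)$. Hence
$$
\Omega_H((P \otimes A \otimes Q)_H) \cong \Omega_H(A_{Q \otimes H \otimes P}).
$$
Since $Q \otimes H \otimes P$ is projective, c) follows from a) and lemma \ref{comparison}. Finally take $P = Q = H$ and $e = \beta$. Under these rotations the map in b) is induced by the morphism $\id \otimes \epsilon \otimes \id: H^{\otimes 3} \rightarrow H^{\otimes 2}$ of proper augmented modules, and lemma \ref{comparison} applies again. \qed

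Part c) is a version of the stability theorem of \cite{Vechq}.

\section{The duality map} \label{secmap}

In this section we identify $\Omega_{\hat H}(A \rtimes H)$ with $\Omega_H(A_H)$. The first step is a Fourier transform.

Let $U$ be an essential $\hat H$-module. By definition $F_{\hat H}(U) = \hat H \otimes U$, with the actions
$$
t \cdot (f \otimes u) = (t \hit f) \otimes u, \qquad g \cdot (f \otimes u) = g_{(3)} f S(g_{(1)}) \otimes g_{(2)} u
$$
of $t \in H$ and $g \in \hat H$. On any $\hat H$-anti-Yetter-Drinfeld module we define new actions by
\begin{equation} \label{twist}
t \bullet m = \sigma(t) \cdot m, \qquad g \bullet m = (g \hitby \delta) \cdot m.
\end{equation}
Both $\sigma$ and $g \mapsto g \hitby \delta$ are algebra automorphisms. Hence a linear map commutes with the new actions if and only if it commutes with the old ones.

Let $G(U)$ be the space $H \otimes U$, with the actions and flips transported from \eqref{twist} and from the flips of $F_{\hat H}$ along $\F_r \otimes \id: G(U) \rightarrow F_{\hat H}(U)$.

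\begin{lemma} \label{fourier}
The structure of $G$ is given by
\begin{align*}
t \bullet (y \otimes u) &= ty \otimes u, \\
g \bullet (y \otimes u) &= g(y_{(3)} u_{(1)} S(y_{(1)}))\, y_{(2)} \otimes u_{(0)}, \\
c_{U'}(y \otimes u \otimes u') &= y S^{-1}(u'_{(1)}) \otimes u'_{(0)} \otimes u.
\end{align*}
\end{lemma}

\proof The first formula holds because $\phi(y h \sigma(t)) = \phi(tyh)$. Equations \eqref{inv1} and \eqref{inv2} say that
$$
g \F_r(y) = g(S(y_{(1)})) \F_r(y_{(2)}), \qquad \F_r(y) g = g(S^{-1}(y_{(2)})\delta) \F_r(y_{(1)}).
$$
Therefore
\begin{align*}
g \cdot (\F_r(y) \otimes u) &= g_{(1)}(\delta^{-1} y_{(3)})\, g_{(2)}(u_{(1)})\, g_{(3)}(S(y_{(1)}))\, \F_r(y_{(2)}) \otimes u_{(0)} \\
&= g(\delta^{-1} y_{(3)} u_{(1)} S(y_{(1)}))\, \F_r(y_{(2)}) \otimes u_{(0)}.
\end{align*}
Replacing $g$ by $g \hitby \delta$ gives the second formula. The flip of $F_{\hat H}$ maps $f \otimes u \otimes u'$ to
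$$
f_{(2)} \otimes S^{-1}(f_{(1)}) u' \otimes u = (f \hitby S^{-1}(u'_{(1)})) \otimes u'_{(0)} \otimes u,
$$
and $\F_r(y) \hitby r = \F_r(yr)$. This gives the third formula. \qed

For $V \in H\Mod$ let $V \rtimes H$ be the space $V \otimes H$ with the dual action of $\hat H$. We define natural maps
\begin{gather*}
\nu_{V,W}: (V \rtimes H) \otimes (W \rtimes H) \rightarrow (V \otimes H \otimes W) \rtimes H, \\
\nu_{V,W}((v \rtimes x) \otimes (w \rtimes z)) = (v \otimes x_{(1)} \otimes x_{(2)} w) \rtimes x_{(3)} z,
\end{gather*}
and
\begin{gather*}
\alpha_V: G(V \rtimes H) \rightarrow F_H(H \otimes V), \\
\alpha_V(y \otimes v \rtimes x) = y_{(4)} x S(y_{(1)}) \otimes y_{(2)} \otimes y_{(3)} v.
\end{gather*}
We abbreviate the last expression as $y \cdot (x \otimes 1 \otimes v)$. The multiplier $1$ will only occur under the action of an element of $H$, which turns it into a leg of the coproduct of that element.

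\begin{lemma} \label{maps}
The maps $\nu$ and $\alpha$ have the following properties.
\begin{itemize}
\item[a)] $\nu_{V,W}$ is an isomorphism of $\hat H$-modules, and
$$
\nu_{U \otimes H \otimes V, W}(\nu_{U,V} \otimes \id) = \nu_{U, V \otimes H \otimes W}(\id \otimes \nu_{V,W}).
$$
\item[b)] $\alpha_V$ is an isomorphism which commutes with the actions of $H$ and $\hat H$.
\item[c)] We have $\alpha_V\, c_{V \rtimes H} = c_{H \otimes V}\, \alpha_V$ and
$$
\alpha_{W \otimes H \otimes V}\, G(\nu_{W,V})\, c_{W \rtimes H} = c_{H \otimes W}\, \alpha_{V \otimes H \otimes W}\, G(\nu_{V,W}).
$$
\end{itemize}
\end{lemma}

\proof a) The map $\nu_{V,W}$ is composed of $\gamma_r$ and the first isomorphism in \eqref{untwist}, so it is invertible. The coaction on either side is the coproduct applied to $x$ and $z$, with the last legs multiplied. Hence $\nu_{V,W}$ is colinear. Both sides of the associativity relation send $(u \rtimes x) \otimes (v \rtimes z) \otimes (w \rtimes s)$ to
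$$
(u \otimes x_{(1)} \otimes x_{(2)} v \otimes x_{(3)} z_{(1)} \otimes x_{(4)} z_{(2)} w) \rtimes x_{(5)} z_{(3)} s.
$$

b) The map
\begin{equation} \label{adjoint}
y \otimes x \mapsto y_{(2)} \otimes y_{(3)} x S(y_{(1)})
\end{equation}
is an automorphism of $H \otimes H$, being composed of two Galois maps, antipodes and permutations. The map $\alpha_V$ is obtained from \eqref{adjoint} and \eqref{untwist}, so it is invertible. It is $H$-linear by construction. By lemma \ref{fourier}, applying $g \in \hat H$ before or after $\alpha_V$ sends $y \otimes v \rtimes x$ to
$$
g(y_{(6)} x_{(2)} S(y_{(1)}))\, y_{(5)} x_{(1)} S(y_{(2)}) \otimes y_{(3)} \otimes y_{(4)} v.
$$

c) Put $\bar v = 1 \otimes v$ and $\bar w = 1 \otimes w$. For the first relation we compute
\begin{align*}
\alpha_V\, c_{V \rtimes H}(y \otimes v \rtimes x) &= y S^{-1}(x_{(2)}) \cdot (x_{(1)} \otimes \bar v) \\
&= y \cdot (x_{(2)} \otimes S^{-1}(x_{(1)}) \bar v) = c_{H \otimes V}\, \alpha_V(y \otimes v \rtimes x).
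\end{align*}
We evaluate the second relation on $y \otimes (v \rtimes x) \otimes (w \rtimes z)$. The left hand side gives
\begin{align*}
&y S^{-1}(z_{(3)}) \cdot (z_{(2)} x \otimes \bar w \otimes z_{(1)} \bar v) \\
&\qquad = y \cdot (S^{-1}(z_{(3)}) z_{(2)} x z_{(6)} \otimes S^{-1}(z_{(5)}) \bar w \otimes S^{-1}(z_{(4)}) z_{(1)} \bar v) \\
&\qquad = y \cdot (x z_{(2)} \otimes S^{-1}(z_{(1)}) \bar w \otimes \bar v).
\end{align*}
Since the flip is $H$-linear, the right hand side gives
\begin{align*}
&y \cdot c_{H \otimes W}(x_{(2)} z \otimes \bar v \otimes x_{(1)} \bar w) \\
&\qquad = y \cdot (x_{(3)} z_{(2)} \otimes S^{-1}(z_{(1)}) S^{-1}(x_{(2)}) x_{(1)} \bar w \otimes \bar v) \\
&\qquad = y \cdot (x z_{(2)} \otimes S^{-1}(z_{(1)}) \bar w \otimes \bar v).
\end{align*}
The two results agree. \qed

\begin{theorem} \label{forms}
Let $H$ be a bornological quantum group. For every $H$-algebra $A$ there is a natural isomorphism
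$$
\Omega_{\hat H}(A \rtimes H) \cong \Omega(A \rtimes H; G) \cong \Omega_H(A_H)
$$
which preserves degrees, commutes with the Hochschild and Connes operators, and carries the actions \eqref{twist} to the actions on $\Omega_H(A_H)$. Consequently there are natural isomorphisms of complexes
$$
\HOM_{\hat H}(A \rtimes H, B \rtimes H) \cong \HOM_H(A_H, B_H),
$$
compatible with composition.
\end{theorem}

\proof The first isomorphism is the definition of $G$. Put $V_n = A \otimes (H \otimes A)^{\otimes n-1}$, so that $H \otimes V_n = (A_H)^{\otimes n}$. Iterating $\nu$ gives an isomorphism $\nu_n: (A \rtimes H)^{\otimes n} \rightarrow V_n \rtimes H$, which is independent of the bracketing by lemma \ref{maps} a). By parts a) and b) of that lemma,
$$
D_n = \alpha_{V_n} G(\nu_n): G((A \rtimes H)^{\otimes n}) \rightarrow F_H((A_H)^{\otimes n})
$$
is an isomorphism commuting with both actions.

Let $\mu: A \otimes H \otimes A \rightarrow A$ be the $H$-linear map $\mu(a \otimes x \otimes b) = \epsilon(x) ab$. The product of $A \rtimes H$ is $(\mu \rtimes H)\nu_{A,A}$, and the product of $A_H$ is $\id \otimes \mu$. Choose a bracketing in which the factors $i$ and $i+1$ are combined first. Naturality of $\nu$ and $\alpha$ then gives $D_{n-1} m_i = m_i D_n$.

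The relation $D_1 c = c D_1$ is the first identity in lemma \ref{maps} c). For $n > 1$ we have
$$
\nu_n = \nu_{V_{n-1}, A}(\nu_{n-1} \otimes \id) = \nu_{A, V_{n-1}}(\id \otimes \nu_{n-1}).
$$
So $D_n c = c D_n$ follows from naturality of the flip and the second identity, with $V = V_{n-1}$ and $W = A$. By \eqref{boundaries}, the maps $D_n$ commute with the boundary operators. The last assertion follows because twisting the actions as in \eqref{twist} does not change the spaces of morphisms. \qed

\section{Baaj-Skandalis duality and applications} \label{secbs}

We can now prove the duality theorem.

\begin{theorem} \label{bs}
Let $H$ be any bornological quantum group. For all $H$-algebras $A$ and $B$ there is a natural isomorphism
$$
J_H: HP^H_*(A,B) \rightarrow HP^{\hat H}_*(A \rtimes H, B \rtimes H).
$$
It preserves composition products and satisfies $J_H([f]) = [f \rtimes H]$ for every equivariant homomorphism $f: A \rightarrow B$. The resulting functor $HP^H \rightarrow HP^{\hat H}$ is an equivalence of categories.
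\end{theorem}

\proof The double crossed product of the $\hat H$-algebra $A \rtimes H$ is $A^s \rtimes H$. Hence, by theorem \ref{forms} and proposition \ref{model} b),
\begin{align*}
HP^{\hat H}_*(A \rtimes H, B \rtimes H) &= H_*(\HOM_{\hat H}(A^s \rtimes H, B^s \rtimes H)) \\
&\cong H_*(\HOM_H((A^s)_H, (B^s)_H)) \\
&\cong H_*(\HOM_H(A^s, B^s)) = HP^H_*(A,B).
\end{align*}
Each step is conjugation by an isomorphism or a homotopy equivalence which is natural in the algebra. This gives the assertions on products and homomorphisms. By propositions \ref{takai} and \ref{model} c) for $\hat H$, every $\hat H$-algebra $C$ is isomorphic to $(C \rtimes \hat H) \rtimes H$ in $HP^{\hat H}$. So the functor is essentially surjective. \qed

We turn to the Green-Julg theorems. A normalised integral is an element $p \in H$ with $\epsilon(p) = 1$ and $tp = \epsilon(t) p = pt$ for all $t \in H$. Such an element exists if $H$ is dual to a cosemisimple Hopf algebra, or if $H$ is the smooth convolution algebra of a compact Lie group.

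\begin{theorem} \label{gj}
Assume that $H$ contains a normalised integral. Then there is a natural isomorphism
$$
HP^H_*(A_\tau, B) \cong HP_*(A, B \rtimes H)
$$
for all bornological algebras $A$ and all $H$-algebras $B$.
\end{theorem}

\proof The map $1 \mapsto p$ shows that the augmented module $\CH$ is proper. By proposition \ref{model} a), the left hand side is the homology of $\HOM_H(A_\tau, B_H)$. We identify $\Omega_H(B_H)$ with $\Omega(B \rtimes H; G)$ using theorem \ref{forms}.

Faithfulness of $\phi$ gives $\phi(p) \neq 0$, so $\hat H$ has the unit $\epsilon = \phi(p)^{-1} \F_r(p)$. By \eqref{inv1} we have $\F_r(y) \hit p = \phi(p) S(y)$. Thus $F_H(Z_\tau)$ is the free $\hat H$-module on the subspace $p \otimes Z$, and this subspace consists of $H$-invariant elements. By \eqref{ayd}, an $\hat H$-linear map from $F_H(Z_\tau)$ to an anti-Yetter-Drinfeld module is $H$-linear if and only if it maps $p \otimes Z$ to invariant elements.

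An invariant element $m \in G(U)$ satisfies $m = p \bullet m$, so the invariants in $G(U)$ are exactly $p \otimes U$. Hence the equation $\xi(p \otimes z) = p \otimes \xi_0(z)$ defines a bijection
$$
\Hom_{\AYD(H)}(F_H(Z_\tau), G(U)) \cong \Hom(Z,U).
$$
On both subspaces $p \otimes Z$ and $p \otimes U$ the flips restrict to the ordinary permutation of tensor factors; for $G$ this follows from lemma \ref{fourier} and $pt = \epsilon(t)p$. Therefore $\xi \mapsto \xi_0$ is an isomorphism from $\HOM_H(A_\tau, B_H)$ to the complex defining $HP_*(A, B \rtimes H)$. \qed

For the dual theorem we need a lemma. The filtration argument in its proof follows Goodwillie's treatment of nilpotent extensions \cite{Goodwillie}.

\begin{lemma} \label{unital}
Assume that $H$ is unital, and let $A$ and $B$ be $H$-algebras.
\begin{itemize}
\item[a)] For $U \in \hat H\Mod$ and $W \in H\Mod$, the formula $\xi_0(u) = (\epsilon \otimes \id)\xi(1 \otimes u)$ defines a natural bijection $\Hom_{\AYD(H)}(G(U), F_H(W)) \cong \Hom(U,W)$.
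\item[b)] The homomorphism $\epsilon \otimes \id: B_H \rightarrow B$ induces a quasi-isomorphism
$$
\HOM_H(A_H, B_H) \rightarrow \HOM_H(A_H, B).
$$
\end{itemize}
\end{lemma}

\proof a) As an $H$-module, $G(U)$ is free on $1 \otimes U$. By lemma \ref{fourier} and the comodule form of \eqref{ayd}, an $H$-linear map $\xi$ is colinear if and only if $u \mapsto \xi(1 \otimes u)$ is colinear. The comodule $F_H(W) = H \otimes W$ is cofree, so colinear maps $U \rightarrow F_H(W)$ correspond to linear maps $U \rightarrow W$ via $\epsilon \otimes \id$.

b) Put $I = \ker(\epsilon)$, so that $H = \CH 1 \oplus I$ as a bornological vector space. Let $\Fil^k (B_H)^{\otimes n}$ be the sum of the subspaces in which at least $k$ of the $n$ copies of $H$ are replaced by $I$. This is a linearly split filtration by submodules. It induces a filtration of $\Omega_H(B_H)$ which is preserved by $c$ and the maps $m_i$.

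Let $E$ be the direct sum of the modules $\CH$ and $I$, augmented by the projection onto $\CH$. The associated graded object of our filtration is $\Omega_H(B_E)$, graded by the number of factors $I$, which we call the weight. The part of weight zero is $\Omega_H(B)$. The projection onto this part is induced by the endomorphism $E \rightarrow \CH \rightarrow E$ of the augmented module $E$, so it is homotopic to the identity by lemma \ref{comparison}. Hence for $k > 0$ the direct summand of weight $k$ in $\theta\Omega_H(B_E)$ is contractible.

Let $C^k \subset \HOM_H(A_H, B_H)$ be the subcomplex of maps with values in $\Fil^k$. By theorem \ref{forms} and a), the functors $W \mapsto \Hom_{\AYD(H)}(\Omega^m_H(A_H), F_H(W))$ are exact on linearly split extensions. Thus $C^k/C^{k+1}$ is the complex of maps into the summand of weight $k$. It equals $\HOM_H(A_H,B)$ for $k = 0$, and it is acyclic for $k > 0$.

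It remains to show that $C^1$ is acyclic. Given a cycle $z \in C^1$, choose inductively $w_k \in C^k$ such that $z - \partial(w_1 + \cdots + w_k) \in C^{k+1}$. Since $\Fil^k \Omega^n_H(B_H) = 0$ for $k > n + 1$, the sum $w = \sum_k w_k$ is finite in each factor of the product \eqref{homcomplex}. It defines an element of $C^1$ with $\partial w = z$. \qed

\begin{theorem} \label{dualgj}
Assume that $H$ is unital. Then there is a natural isomorphism
$$
HP^H_*(A, B_\tau) \cong HP_*(A \rtimes H, B)
$$
for all $H$-algebras $A$ and all bornological algebras $B$.
\end{theorem}

\proof By proposition \ref{model} a) and lemma \ref{unital} b), the left hand side is the homology of $\HOM_H(A_H, B_\tau)$. We identify $\Omega_H(A_H)$ with $\Omega(A \rtimes H; G)$. If $W$ is a trivial module, then $\epsilon \otimes \id: F_H(W) \rightarrow W$ is $H$-linear, and the bijection of lemma \ref{unital} a) is characterised by $(\epsilon \otimes \id)\xi = \xi_0 (\epsilon \otimes \id)$. Both surjections $\epsilon \otimes \id$ in this equation carry the flips to the ordinary permutations. So $\xi \mapsto \xi_0$ is an isomorphism onto the complex defining $HP_*(A \rtimes H, B)$. \qed

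\section{Traces and anti-Yetter-Drinfeld modules} \label{sectraces}

In this section we show that the complexes \eqref{homcomplex} can be described using only the monoidal category $H\Mod$. Given $V, W \in H\Mod$, an operation from $V$ to $W$ is a family of linear maps $\zeta_\Phi: \Phi(V) \rightarrow \Phi(W)$, indexed by the traces $\Phi$, which commutes with all morphisms of traces. Module maps and flips are examples.

\begin{prop} \label{operations}
Evaluation at the trace $F_H$ is a bijection from the operations from $V$ to $W$ onto $\Hom_{\AYD(H)}(F_H(V), F_H(W))$.
\end{prop}

\proof Elements of $H$ and $\hat H$ act on $F_H$ by endomorphisms of traces. So $\zeta_{F_H}$ is a morphism of anti-Yetter-Drinfeld modules for every operation $\zeta$. To construct the inverse we write an arbitrary trace $\Phi$ as a quotient of a multiple of $F_H$.

\emph{Step 1: the coefficients of $\Phi$.} Put $N = \Phi(H)$. The multiplication $H \otimes H_\tau \rightarrow H$ makes $N$ a right $H$-module. Applying $\Phi$ to the presentation $V = H \otimes_H V$ and using continuity, we obtain a natural isomorphism $\Phi(V) \cong N \otimes_H V$. In particular $N$ is essential. We denote classes in $N \otimes_H V$ by square brackets.

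The maps \eqref{untwist} identify both $\Phi(H \otimes W)$ and $\Phi(W \otimes H)$ with $N \otimes W$. Here $nx \otimes w$ corresponds to $[n \otimes x_{(1)} \otimes x_{(2)} w]$ and to $[n \otimes x_{(1)} w \otimes x_{(2)}]$, respectively. The inverse of the second identification is
\begin{equation} \label{back}
[n \otimes w \otimes x] \mapsto n x_{(2)} \otimes S^{-1}(x_{(1)}) w.
\end{equation}
The flip thus becomes an automorphism $\rho_W$ of $N \otimes W$, natural in $W$. Naturality for the action maps $H \otimes W_\tau \rightarrow W$ shows that $\eta = \rho_H$ is right $H$-linear and that $\rho_W = \eta \otimes_H \id_W$. We write $\rho_W(n \otimes w) = n_{(0)} \otimes n_{(1)} w$. Naturality of the flip for $H \otimes V_\tau \rightarrow V$ gives
\begin{equation} \label{generalflip}
c_W[n \otimes v \otimes w] = [n_{(0)} \otimes n_{(1)} w \otimes v]
\end{equation}
for all $V$. Applying this to $[n \otimes x_{(1)} \otimes x_{(2)} w]$ and using \eqref{back}, we find
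\begin{equation} \label{rightayd}
\rho_W(nx \otimes w) = n_{(0)} x_{(2)} \otimes S^{-1}(x_{(1)}) n_{(1)} x_{(3)} w.
\end{equation}
Now apply $c_{V \otimes W} = c_V c_W$ to $[n \otimes x_{(1)} \otimes x_{(2)} v \otimes x_{(3)} w]$. By \eqref{generalflip} and \eqref{back} we get
\begin{align*}
&\rho_{V \otimes W}(nx \otimes v \otimes w) \\
&\qquad = n_{(0)(0)} x_{(3)} \otimes S^{-1}(x_{(2)}) n_{(0)(1)} x_{(4)} v \otimes S^{-1}(x_{(1)}) n_{(1)} x_{(5)} w.
\end{align*}
By two applications of \eqref{rightayd} this equals $(\rho_V)_{12} (\rho_W)_{13}(nx \otimes v \otimes w)$. As $N$ is essential, we conclude that $\rho_{V \otimes W} = (\rho_V)_{12} (\rho_W)_{13}$. For $V = W = H$ this is \eqref{coaction}, because $\gamma_r: H \otimes H_\tau \rightarrow H \otimes H$ is an isomorphism of modules. Hence $N$ is an essential $H$-comodule, that is, an essential left $\hat H$-module.

\emph{Step 2: a presentation of $\Phi$.} Define $\pi_0: N \otimes H \rightarrow N$ and $\pi: N \otimes F_H(V) \rightarrow \Phi(V)$ by
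$$
\pi_0(n \otimes t) = \F_l(t) \cdot n = \phi(n_{(1)} t)\, n_{(0)}, \qquad \pi(n \otimes t \otimes v) = [\pi_0(n \otimes t) \otimes v].
$$
Equations \eqref{inv1} and \eqref{generalflip} give
\begin{align*}
\pi(n \otimes c_W(t \otimes v \otimes w)) &= \phi(n_{(1)} t_{(2)}) [n_{(0)} \otimes S^{-1}(t_{(1)}) w \otimes v] \\
&= \phi(n_{(2)} t) [n_{(0)} \otimes n_{(1)} w \otimes v] = c_W\, \pi(n \otimes t \otimes v \otimes w).
\end{align*}
So $\pi(n \otimes -): F_H \rightarrow \Phi$ is a morphism of traces for each $n \in N$.

For $f \in \hat H$ put $f'(a) = f(S^{-1}(a)\delta)$. The map $f \mapsto f'$ is a bornological automorphism of the space $\hat H$. We claim that $\pi$ is the joint cokernel of the two maps
\begin{equation} \label{relations}
\begin{aligned}
n \otimes f \otimes m &\mapsto n \otimes f \cdot m - f' \cdot n \otimes m, \\
n \otimes r \otimes m &\mapsto n \otimes r \cdot m - n r^\chi \otimes m,
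\end{aligned}
\end{equation}
where $f \in \hat H$, $r \in H$ and $m \in F_H(V)$. Indeed, \eqref{inv2} gives $\F_l(f \hit t) = \F_l(t) f'$. Since $\hat H \otimes_{\hat H} N = N$, the cokernel of the first map is $\pi_0 \otimes \id: N \otimes F_H(V) \rightarrow N \otimes V$. Next, \eqref{rightayd} and \eqref{kms} give
$$
\pi_0(n r^\chi \otimes t) = \phi(n_{(1)} r_{(3)} t S(r_{(1)}))\, n_{(0)} r_{(2)}.
$$
The composite of the second map with $\pi_0 \otimes \id$ therefore sends $n \otimes r \otimes t \otimes v$ to
$$
\pi_0(n \otimes s) \otimes qv - \pi_0(n \otimes s) q \otimes v, \qquad \text{where } q \otimes s = r_{(2)} \otimes r_{(3)} t S(r_{(1)}).
$$
The map \eqref{adjoint} is invertible and $\pi_0$ is an epimorphism. Hence the cokernel of this composite is $N \otimes_H V$, which proves the claim.

\emph{Step 3: the inverse map.} Let $\xi: F_H(V) \rightarrow F_H(W)$ commute with both actions. Then $\id \otimes \xi$ commutes with the maps \eqref{relations}, so there is a unique map $\xi_\Phi: \Phi(V) \rightarrow \Phi(W)$ with
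$$
\xi_\Phi\, \pi = \pi (\id \otimes \xi).
$$
Morphisms of traces commute with $\eta$, and hence with $\pi$. So the maps $\xi_\Phi$ form an operation.

If $\xi = \zeta_{F_H}$ for an operation $\zeta$, then $\zeta_\Phi$ satisfies the same equation, because each $\pi(n \otimes -)$ is a morphism of traces. Thus $\zeta_\Phi = \xi_\Phi$.

It remains to check that $\xi_{F_H} = \xi$ for every $\xi$. For $\Phi = F_H$ we have $N = H \otimes H$ and $[s \otimes x \otimes v] = s \otimes xv$. The definition of the flip and \eqref{back} give
$$
\eta(s \otimes x \otimes t) = s_{(2)} \otimes x_{(2)} \otimes S^{-1}(x_{(1)}) S^{-1}(s_{(1)}) x_{(3)} t.
$$
Using \eqref{kms} and then \eqref{inv1}, we obtain
\begin{align*}
\pi(s \otimes x^\chi \otimes t \otimes v) &= \phi(S^{-1}(s_{(1)}) x_{(3)} t S(x_{(1)}))\, s_{(2)} \otimes x_{(2)} v \\
&= \F_r(S^{-1}(s)) \cdot (x \cdot (t \otimes v)).
\end{align*}
Since $\xi$ commutes with both actions, this shows $\xi \pi = \pi(\id \otimes \xi)$, as required. \qed

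\section{Morita invariance} \label{secmorita}

In this section $H$ and $K$ are bornological quantum groups. For a bicategory $\B$ with objects $0$ and $1$ we write $\B_{ij}$ for the category of $1$-morphisms from $j$ to $i$, and $1_i$ for the unit of $\B_{ii}$. Composition is denoted by juxtaposition, and associativity constraints are suppressed.

\begin{definition} \label{defmorita}
A Morita context between $H$ and $K$ is a bicategory $\B$ with objects $0$ and $1$ and the following additional structure.
\begin{itemize}
\item[a)] Each $\B_{ij}$ is an additive $\CH$-linear category with cokernels and a module category over bornological vector spaces. Composition is bilinear and preserves cokernels in each variable. It is a module functor in each variable, coherently with the constraints, so that a bornological vector space can be extracted from any position in a composite.
\item[b)] $\B_{00} = H\Mod$ and $\B_{11} = K\Mod$, up to monoidal equivalences compatible with this structure.
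\end{itemize}
We require that there are $P, P' \in \B_{10}$ and $Q, Q' \in \B_{01}$ with nonzero morphisms $e: QP \rightarrow 1_0$ and $e': P'Q' \rightarrow 1_1$.
\end{definition}

No rigidity or semisimplicity is assumed. What we use instead is that for every augmented module $(E,e)$, the augmentation is the cokernel of
\begin{equation} \label{cech}
e \otimes \id - \id \otimes e: E \otimes E \rightarrow E.
\end{equation}
Indeed, if $e(x_0) = 1$ and $e(x) = 0$, then $x$ is the image of $x_0 \otimes x$.

A trace on $\B$ consists of continuous functors on $\B_{00}$ and $\B_{11}$, both denoted by $\Psi$, and flips $c_Y: \Psi(XY) \rightarrow \Psi(YX)$ for $X \in \B_{ij}$ and $Y \in \B_{ji}$, subject to the conditions in definition \ref{deftrace}. For an $H$-algebra $A$, formula \eqref{matrixalgebra} makes $PAQ$ a $K$-algebra. Lemma \ref{rotation} and its proof apply without change to traces on $\B$.

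\begin{prop} \label{extension}
Restriction is an equivalence from the category of traces on $\B$ to the category of traces on $H\Mod$, and likewise for $K\Mod$.
\end{prop}

\proof By symmetry it suffices to treat $H\Mod$. Put $P_0 = Q_0 = 1_0$ and $e_0 = \id$, and put $P_1 = P'$, $Q_1 = Q'$ and $e_1 = e'$. For $X \in \B_{ij}$ set $\tilde X = Q_i X P_j \in \B_{00}$, and let $L_i = Q_i P_i$. Applying $e_i$ or $e_j$ gives maps
$$
l: L_i \tilde X \rightarrow \tilde X, \qquad r: \tilde X L_j \rightarrow \tilde X, \qquad k: \tilde X \tilde Y \rightarrow \widetilde{XY}.
$$
By \eqref{cech}, the map $k$ is the cokernel of $r \otimes \id - \id \otimes l: \tilde X L_j \tilde Y \rightarrow \tilde X \tilde Y$.

Let $\Phi$ be a trace on $\B_{00}$. For $U \in \B_{ii}$ define $\Psi(U)$ as the cokernel of
\begin{equation} \label{hochschild}
r - l\, c_{L_i}: \Phi(\tilde U L_i) \rightarrow \Phi(\tilde U).
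\end{equation}
This is a continuous functor, equal to $\Phi$ for $i = 0$. Let $X \in \B_{ij}$ and $Y \in \B_{ji}$. By continuity, $k$ identifies $\Psi(XY)$ with the joint cokernel of the two maps
\begin{align*}
d_{X,Y} &= r \otimes \id - \id \otimes l: \Phi(\tilde X L_j \tilde Y) \rightarrow \Phi(\tilde X \tilde Y), \\
d'_{X,Y} &= \id \otimes r - (l \otimes \id) c_{L_i}: \Phi(\tilde X \tilde Y L_i) \rightarrow \Phi(\tilde X \tilde Y).
\end{align*}
Naturality and multiplicativity of the flips give
$$
c_{\tilde Y}\, d_{X,Y} = d'_{Y,X}\, c_{\tilde Y}, \qquad c_{\tilde Y}\, d'_{X,Y} = d_{Y,X}\, c_{\tilde Y L_i}.
$$
Hence $c_{\tilde Y}$ induces a natural isomorphism $c_Y: \Psi(XY) \rightarrow \Psi(YX)$. For three factors, the map $\Phi(\tilde X \tilde Y \tilde Z) \rightarrow \Psi(XYZ)$ is an epimorphism, and $c_Z$, $c_Y$, $c_{YZ}$ are induced by $c_{\tilde Z}$, $c_{\tilde Y}$, $c_{\tilde Y \tilde Z}$. Therefore $c_{YZ} = c_Y c_Z$. We have extended $\Phi$ to a trace $\Psi$ on $\B$, functorially in $\Phi$.

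Now suppose that $\Phi$ is the restriction of a trace $\Psi'$ on $\B$. For $U \in \B_{ii}$ consider
$$
q_U = (e_i \otimes \id)\, c_{P_i}: \Phi(Q_i U P_i) \rightarrow \Psi'(P_i Q_i U) \rightarrow \Psi'(U).
$$
The flips $c_{P_i Q_i P_i}$ and $c_{P_i}$ identify \eqref{hochschild} with the map $\Psi'(P_i Q_i P_i Q_i U) \rightarrow \Psi'(P_i Q_i U)$ induced by \eqref{cech}. So $q_U$ induces an isomorphism $\Psi(U) \cong \Psi'(U)$, which is natural in $U$ and $\Psi'$.

To see that it respects the flips, we compare $c_Y\, q_{XY}\, k$ and $q_{YX}\, k\, c_{\tilde Y}$ on the space $\Phi(Q_i X P_j Q_j Y P_i)$. The first map is $c_{Y P_i}$ followed by $e_i$ and $e_j$. The second is $c_{P_j Q_j}\, c_{Y P_i}$ followed by $e_i$ and $e_j$. They agree because
$$
(e_j \otimes \id)\, c_{P_j Q_j} = c_{1_j} (\id \otimes e_j) = \id \otimes e_j.
$$
Thus extension is an inverse to restriction. \qed

Let $e: QP \rightarrow 1_0$ be nonzero, and view $K$ as an object of $\B_{11}$. The counit $K \rightarrow 1_1$ is a cokernel, so it induces an epimorphism $QKP \rightarrow QP$. Composing with $e$ makes $QKP$ an augmented $H$-module. We call $(P,Q,e)$ proper if this augmented module is proper.

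Every Morita context contains a proper triple. Indeed, for any $(P,Q,e)$ the triple $(P, HQ, \epsilon \otimes e)$ is proper, since the augmentation of $QKP$ induces a morphism $HQKP \rightarrow H$ of augmented modules.

\begin{theorem} \label{morita}
Let $\B$ be a Morita context between bornological quantum groups $H$ and $K$, and let $(P,Q,e)$ be a proper triple. For all $H$-algebras $A$ and $B$ there is a natural isomorphism
$$
HP^H_*(A,B) \cong HP^K_*(PAQ, PBQ).
$$
It preserves composition products and maps the class of an equivariant homomorphism $f$ to the class of $PfQ$. The resulting functor $HP^H \rightarrow HP^K$ is an equivalence of categories.
\end{theorem}

\proof Define operations between objects of $\B_{00}$ or $\B_{11}$ as in section \ref{sectraces}, now using all traces on $\B$. By propositions \ref{operations} and \ref{extension}, operations between objects $V, W$ of $\B_{00}$ correspond bijectively to elements of $\Hom_{\AYD(H)}(F_H(V), F_H(W))$. The same holds for $\B_{11}$ and $K$. These bijections preserve composition, module maps and flips, and hence the operators \eqref{boundaries}. So both $\HOM_H$ and $\HOM_K$ can be computed from \eqref{homcomplex} with operations in place of morphisms of anti-Yetter-Drinfeld modules.

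Put $E = QKP$. The $K$-algebra $(PAQ)_K$ is the algebra $(KP)AQ$ defined by the augmentation of $E$. By lemma \ref{rotation}, the flips $c_Q$ are invertible operations
$$
\Omega((PAQ)_K; \Psi) \rightarrow \Omega(A_E; \Psi)
$$
which commute with the boundary operators and are natural in $A$. Conjugation by them gives isomorphisms of complexes
$$
\HOM_K((PAQ)_K, (PBQ)_K) \cong \HOM_H(A_E, B_E),
$$
compatible with composition and with homomorphisms. Since $K$ and $E$ are proper, proposition \ref{model} a) identifies the homology of these complexes with $HP^K_*(PAQ, PBQ)$ and $HP^H_*(A,B)$.

For essential surjectivity, let $C$ be a $K$-algebra. Form the $H$-algebra $A = Q'CP'$ using $e': P'Q' \rightarrow 1_1$. Then $PAQ = (PQ')C(P'Q)$ is the algebra \eqref{matrixalgebra} for the pairing $P'QPQ' \rightarrow P'Q' \rightarrow 1_1$. This pairing is nonzero, because its first map is an epimorphism. By proposition \ref{model} c), the algebra $PAQ$ is isomorphic to $C$ in $HP^K$. \qed

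We conclude with two classes of examples.

\begin{cor} \label{monoidal}
Let $R: H\Mod \rightarrow K\Mod$ be a linear monoidal equivalence which is compatible with tensor products by trivial modules. Then
$$
HP^H_*(A,B) \cong HP^K_*(R(A), R(B))
$$
for all $H$-algebras $A$ and $B$, compatibly with products.
\end{cor}

\proof Take $\B_{ij} = H\Mod$ for all $i,j$, identify $\B_{11}$ with $K\Mod$ using $R$, and let $P = Q = \CH$. Properness of augmented modules is preserved by monoidal equivalences, so $QKP = R^{-1}(K)$ is proper. Now apply theorem \ref{morita}. \qed

Let $G_1$ and $G_2$ be compact quantum groups which are monoidally equivalent in the sense of \cite{BDV}, and let $H_i$ be the dual of the Hopf algebra $\Pol(G_i)$ of matrix coefficients. An essential $H_i$-module is a direct sum $\bigoplus_\pi Z_\pi \otimes V_\pi$ over the irreducible representations $V_\pi$, with bornological multiplicity spaces $Z_\pi$. The monoidal equivalence extends to such sums by leaving the spaces $Z_\pi$ unchanged. By corollary \ref{monoidal} and theorem \ref{bs}, the four categories $HP^{H_1}$, $HP^{H_2}$, $HP^{\Pol(G_1)}$ and $HP^{\Pol(G_2)}$ are therefore equivalent.

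\begin{cor}
Let $H$ and $K$ be finite dimensional Hopf algebras whose tensor categories of finite dimensional modules are categorically Morita equivalent. Then the categories $HP^H$ and $HP^K$ are equivalent.
\end{cor}

\proof The hypothesis provides a nonzero finite dimensional unital algebra $L$ in $H\Mod$, and a monoidal equivalence from finite dimensional $K$-modules to finite dimensional $L$-bimodules in $H\Mod$, see \cite[section 7.12]{EGNO}. Put $L_0 = \CH$ and $L_1 = L$. Let $\B_{ij}$ be the category of all bornological $L_i$-$L_j$-bimodules in $H\Mod$, with the balanced tensor product as composition.

Each $\B_{ij}$ is the category of bornological modules over a finite dimensional algebra. By the Eilenberg-Watts theorem, the given equivalence is the tensor product with a finite dimensional invertible bimodule. Its monoidal constraint is determined by a bimodule isomorphism, namely its value on the pair of regular modules. The same data define a monoidal equivalence $K\Mod \simeq \B_{11}$ as in definition \ref{defmorita} b).

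Let $Q = Q' = L$ as a right module and $P' = L$ as a left module. Multiplication is a nonzero morphism $P'Q' \rightarrow 1_1$. Let $P = \Hom(L, \CH)$, with $(x\omega)(y) = \omega(yx)$ and $(t\omega)(y) = \omega(S^{-1}(t) y)$ for $x, y \in L$ and $t \in H$. Then $P \in \B_{10}$, and evaluation is a nonzero morphism $QP = L \otimes_L P \rightarrow \CH$. Hence $\B$ is a Morita context, and theorem \ref{morita} applies. \qed

\end{document}
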